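\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title{A parity argument for the Frobenius--Schur indicators of finite exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trefethen and Vinroot showed, by summing machine-generated lists of character degrees, that no irreducible character of $F_4(q)$, $E_7(q)_{\ad}$, or $E_8(q)$ has Frobenius--Schur indicator $-1$, and they determined the non-real characters. We give a short proof which needs neither those lists nor the numbers of involutions. It rests on the fact that each maximal torus is inverted by an involution, so that a symplectic character has only even multiplicities on it. The argument also applies to the Ree groups ${}^2F_4(q^2)$.
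\\
\\
\noindent 2020 {\it Mathematics Subject Classification:} 20C33, 20C15
\end{abstract}

\section{Introduction}

An irreducible complex representation of a finite group is orthogonal, symplectic, or not self-dual, and its Frobenius--Schur indicator records which. For a group of Lie type, one would like to read the indicator from the parameters of a character without knowing its values. Lusztig \cite{Lu02}, Ohmori \cite{Oh96}, and Geck \cite{Ge03} did this for unipotent characters. Trefethen and Vinroot \cite{TV} did it for all characters of $F_4(q)$, ${}^2F_4(q^2)$, $E_7(q)_{\ad}$, and $E_8(q)$. They compute the sum of all character degrees from L\"ubeck's data, remove the non-real characters, and compare the result with the number of involutions. For $E_8(q)$ this is an identity between polynomials of degree $128$, obtained from lists which depend on $q$ modulo $60$. We know of no other proof. Here we prove these results by a parity argument, in which neither side of that identity is computed.

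Section \ref{Prelim} states the published results that we use. Some of these were proved case by case, but none concerns the indicator of a non-unipotent character beyond the question of whether it is zero.

Section \ref{Parity} contains the three steps of the argument. For large $q$, a symplectic character has even multiplicity in every Deligne--Lusztig character (Lemma \ref{Tori}). A suitably twisted indicator passes to Harish-Chandra constituents of odd multiplicity (Lemma \ref{Levi}). A congruence between $q$ and $q^m$ then removes the restriction on $q$ (Lemma \ref{Cong}). Several ideas here are borrowed. Involutions inverting a subgroup were used to bound Schur indices by Gow \cite{Go76}. Odd multiplicities were used in \cite{Oh96, Lu02}, where the bilinear forms come from Poincar\'e duality; our forms come from the group itself. Lemma \ref{Tori} multiplies by a Weyl denominator, as in Weyl's character formula, and Lemma \ref{Cong} is in the spirit of the Glauberman correspondence \cite{Gl68}.

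In Section \ref{MainSec} we deduce the main result, Theorem \ref{Main}: a character of $F_4(q)$, $E_7(q)_{\ad}$, or $E_8(q)$ has indicator $1$ if the unipotent character in its Jordan decomposition is real-valued, and indicator $0$ otherwise. The reality criterion, Lemma \ref{Real}, rests on a theorem of Srinivasan and Vinroot \cite{SV15}. It is a variant of \cite[Lemma 5.2]{TV} with no hypothesis on the centralizer, and a more general criterion of this kind is due to Arote and Mishra \cite{AM}.

Sections \ref{F4Sec} and \ref{E78Sec} turn the theorem into explicit lists and treat the Ree groups, for which the list in \cite{TV} needs a small addition. Section \ref{RemSec} has some closing remarks, and the one table is in the Appendix.

\section{Preliminaries} \label{Prelim}

\subsection{Frobenius--Schur indicators and twisted indicators}

Let $G$ be a finite group, and write $\ep(\chi)=|G|^{-1}\sum_{g}\chi(g^2)$ for the indicator of $\chi\in\Irr(G)$. We have
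\begin{equation} \label{FS}
\sum_{\chi\in\Irr(G)}\ep(\chi)\chi(1)=\#\{g\in G \mid g^2=1\}.
\end{equation}
More generally, for a subgroup $B$, the sum $\sum_\chi \ep(\chi)\langle \chi,1_B^G\rangle$ is the number of double cosets $BgB$ equal to their inverses \cite{Fr41}.

Let $M\leq G$ be normalized by an element $n$ with $n^2=1$. Call a bilinear form $\beta$ on a $\C M$-module {\em $n$-invariant} if $\beta(gx,(ngn)y)=\beta(x,y)$ for all $g\in M$. The {\em twisted indicator} of $\mu\in\Irr(M)$ is
\begin{equation} \label{KM}
\frac{1}{|M|}\sum_{g\in nM}\mu(g^2).
\end{equation}
By \cite{KM90} (see also \cite{BG04}), it is $0$ unless ${}^n\bar\mu=\mu$. If ${}^n\bar\mu=\mu$, a module affording $\mu$ carries a nondegenerate $n$-invariant form, unique up to a scalar, and \eqref{KM} is $1$ or $-1$ according as this form is symmetric or alternating. Note that \eqref{KM} depends only on the coset $nM$.

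\subsection{Exceptional groups} \label{Groups}

Throughout, $\bG$ is a simple algebraic group of adjoint type $F_4$, $E_7$, or $E_8$ over $\overline{\F}_p$, with Weyl group $W$, with $N$ positive roots, and with a Steinberg map $F$. If $F$ is a Frobenius map, $\bG^F$ is $F_4(q)$, $E_7(q)_{\ad}$, or $E_8(q)$. Otherwise it is ${}^2F_4(q^2)$, with $q^2$ an odd power of $2$. Let $\bT$ be an $F$-stable maximal torus. Its character group $X(\bT)$ is the root lattice, and $F$ acts on it as $q\phi$, where $\phi$ is an isometry of $X(\bT)\otimes\R$ of order dividing $2|W|$.

The element $-1$ lies in $W$ and commutes with $F$. By the Lang--Steinberg theorem, some $n\in\bG^F$ therefore inverts $\bT$. Conjugation by $n$ has the form $\iota\circ\ad(t)$, where $\iota$ is a Chevalley involution inverting $\bT$ and $t\in\bT$. Its square is $\ad(\iota(t)t)=1$. As $Z(\bG)=1$, we get $n^2=1$.

A {\em split Levi subgroup} is an $F$-stable Levi complement of an $F$-stable parabolic subgroup. Let $\bM$ be one, possibly $\bG$ itself. If $\bT\leq\bM$, then $n$ inverts $Z(\bM)^\circ$, and so normalizes $\bM=C_{\bG}(Z(\bM)^\circ)$. Two such elements, for any two tori of $\bM$, have their product in $\bM^F$. Hence the coset $n\bM^F$ depends only on $\bM$, and \eqref{KM} defines an indicator $\ep_{\bM}(\mu)$ for $\mu\in\Irr(\bM^F)$. We may compute it with whichever torus we like, and $\ep_{\bG}=\ep$.

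\subsection{Jordan decomposition of characters}

Let $\bM^*\leq\bG^*$ be dual to $\bM\leq\bG$; we write $F$ for the dual map also. The center of $\bM$ is connected, so $\bH=C_{\bM^*}(s)$ is connected for each semisimple $s\in\bM^{*F}$. Lusztig's Jordan decomposition \cite{Lu84} is a bijection $J_s^{\bM}$ from the series $\cE(\bM^F,s)$ to the set of unipotent characters of $\bH^F$. We write $\mu\leftrightarrow(s,\psi)$ when $J_s^{\bM}(\mu)=\psi$.
\begin{itemize}
\item[(J1)] If $\bT^*\leq\bH$ and $(\bT,\theta)$ corresponds to $(\bT^*,s)$, then
$\langle\mu,R_{\bT}^{\bM}(\theta)\rangle=\pm\langle\psi,R_{\bT^*}^{\bH}(1)\rangle$, with a sign depending only on $s$. Also $\mu(1)=[\bM^{*F}:\bH^F]_{p'}\,\psi(1)$.
\end{itemize}
When $F$ is a Frobenius map we take the bijections of Digne and Michel \cite[Theorem 7.1]{DM90}, which have two further properties.
\begin{itemize}
\item[(J2)] We have $\bar\mu\leftrightarrow(s^{-1},\bar\psi)$ \cite[Theorem 4.1]{SV15}. If $\sigma$ is an automorphism of $\bM$ commuting with $F$, with dual $\sigma^*$, then ${}^\sigma\mu$ corresponds to the image of $(s,\psi)$ under $(\sigma^*)^{-1}$ \cite[Theorem 3.1]{CS13}.
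\item[(J3)] For split Levi subgroups $\bL\leq\bM$ and $s\in\bL^{*F}$, we have
$J_s^{\bM}\circ R_{\bL}^{\bM}=R_{C_{\bL^*}(s)}^{\bH}\circ J_s^{\bL}$ \cite[Theorems 4.7.2 and 4.7.5]{GM20}. We need this only for large $q$.
\end{itemize}

\subsection{Unipotent characters}

The unipotent characters of $\bH^F$ are tensor products of those of the groups attached to the $F$-orbits of simple factors of $\bH$. Their labels and degree polynomials depend only on the root system and on $\phi$. For Frobenius maps we use the following facts, in the notation of \cite[Chapter 13]{Ca85}. Type $G_2$ does not occur as a factor of $\bH$.
\begin{itemize}
\item[(U1)] An algebraic automorphism of a simple group which commutes with $F$ fixes all unipotent characters, unless the type is $D_{2k}$ and it acts nontrivially on the Dynkin diagram \cite[Theorem 2.5]{Ma08}, \cite[Section 4.5]{GM20}.

\item[(U2)] A unipotent character is real-valued if and only if the cuspidal character of its Harish-Chandra series is. The non-real cuspidal unipotent characters of the simple factors are
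\[
F_4[\pm i],\ F_4[\theta^j],\ E_6[\theta^j],\ {}^2E_6[\theta^j],\ E_7[\pm\xi],\ E_8[\pm i],\ E_8[\pm\theta^j],\ E_8[\zeta^k],
\]
with $j=1,2$ and $1\leq k\leq4$, for every $q$ \cite[Table 1 and Proposition 5.6]{Ge03}.

\item[(U3)] Each cuspidal unipotent character has multiplicity $\pm1$ in some $R_{\bT^*}^{\bH}(1)$ \cite[Theorem 2.13 and 2.15]{Lu02}. We need this only for real-valued characters. The twisted ones which occur are the cuspidal characters of ${}^2A_2$ and ${}^2A_5$, and ${}^3D_4[-1]$, ${}^3D_4[1]$, ${}^2E_6[1]$. For these, take the torus whose order polynomial is divisible by $\Phi_6$, $\Phi_{10}$, $\Phi_{12}$, $\Phi_6^2$, $\Phi_6^3$, respectively.

\item[(U4)] A Harish-Chandra series of unipotent characters is indexed by the irreducible characters of a Weyl group $W'$. Harish-Chandra induction from intermediate split Levi subgroups corresponds to induction from parabolic subgroups of $W'$ \cite[Section 3.2]{GM20}. If $W'\neq1$ has no factor $E_8$, then restriction of irreducible characters to some maximal parabolic subgroup is multiplicity-free. Indeed, in one factor use $A_k\supset A_{k-1}$, $B_k\supset B_{k-1}$, $F_4\supset B_3$, $E_6\supset D_5$, or $E_7\supset E_6$ \cite[Section 2]{Ra97}; or $D_k\supset D_{k-1}$, where the claim follows from the rule for $B_k$; or $G_2\supset A_1$, where it is clear.
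\end{itemize}

\section{Tori, Levi subgroups, and field extensions} \label{Parity}

In this section $F$ is any Steinberg map of $\bG$, and $\bM$ is a split Levi subgroup. We call $q$ {\em large} if $(q-1)/\sqrt2>2^N|W|$.

\begin{lemma} \label{Tori}
Suppose that $q$ is large, and that $\mu\in\Irr(\bM^F)$ has $\ep_{\bM}(\mu)=-1$. Then $\langle\mu,R_{\bT}^{\bM}(\theta)\rangle$ is even for every $F$-stable maximal torus $\bT\leq\bM$ and every $\theta\in\Irr(\bT^F)$.
\end{lemma}
\begin{proof}
Let $n\in\bG^F$ invert $\bT$. A module affording $\mu$ has a nondegenerate alternating form with $\beta(tx,t^{-1}y)=\beta(x,y)$ for $t\in\bT^F$. Distinct weight spaces of $\bT^F$ are then orthogonal. So each is nondegenerate and has even dimension. That is, $\mu|_{\bT^F}\equiv0\pmod 2$ in the character ring of $\bT^F$.

Put $f=\sum_\theta\langle\mu,R_{\bT}^{\bM}(\theta)\rangle\,\theta$. The orthogonality relations for Deligne--Lusztig characters and Bessel's inequality give $\sum_\theta\langle\mu,R_{\bT}^{\bM}(\theta)\rangle^2\leq|W|$, so $f$ has at most $|W|$ terms. Moreover, $f(t)=\mu(t)$ whenever $t\in\bT^F$ is regular \cite[7.6]{DL76}. Regard the roots of $\bG$ as characters of $\bT^F$ through an embedding $\overline{\F}_p^\times\to\C^\times$, and set $\Delta=\prod_{\alpha>0}(1-\alpha)$. Since $\Delta$ vanishes on non-regular elements,
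\begin{equation} \label{Delta}
\Delta f=\Delta\cdot\mu|_{\bT^F}\equiv0\pmod2.
\end{equation}

It remains to cancel $\Delta$. If a root $\alpha$ has order $k$ on $\bT^F$, then $k\alpha=(F-1)x$ for some nonzero $x\in X(\bT)$. Hence $k\|\alpha\|\geq(q-1)\|x\|\geq(q-1)\|\alpha\|/\sqrt2$, and $k>2^N|W|$. Now let $h$ be a virtual character with exactly $r$ odd coefficients, where $0<r<k$. Its support modulo $2$ is too small to be stable under multiplication by $\alpha$. So $(1-\alpha)h$ has at least one, and at most $2r$, odd coefficients. If $f\not\equiv0\pmod2$, applying this $N$ times contradicts \eqref{Delta}.
\end{proof}

\begin{lemma} \label{Levi}
Let $\bL\leq\bM$ be split Levi subgroups, and let $\lambda\in\Irr(\bL^F)$ and $\mu\in\Irr(\bM^F)$. If $\ep_{\bL}(\lambda)$ and $\ep_{\bM}(\mu)$ are nonzero and $\langle\mu,R_{\bL}^{\bM}(\lambda)\rangle$ is odd, then $\ep_{\bL}(\lambda)=\ep_{\bM}(\mu)$.
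\end{lemma}
\begin{proof}
Let $n\in\bG^F$ invert an $F$-stable maximal torus of $\bL$. Let $V$ afford $\mu$, with nondegenerate $n$-invariant form $\beta$. Take an $F$-stable parabolic subgroup $\bL\bU$ of $\bM$; its opposite is $\bL\bU^-$ with $\bU^-=n\bU n$. Let $e$ and $e^-$ be the averaging idempotents of $\bU^F$ and $(\bU^-)^F$. Then $eV$ affords the Harish-Chandra restriction of $\mu$, and $\beta(x,ey)=\beta(e^-x,y)$. By \cite{HL94} we have $e\in\C\bM^Fe^-e$, so $e^-$ is injective on $eV$. Therefore $\beta$ is nondegenerate on $eV$.

As ${}^n\bar\lambda=\lambda$, the $\lambda$-isotypic part $V_\lambda\otimes\C^k$ of $eV$ is orthogonal to the other isotypic parts, and so is nondegenerate. By Schur's lemma, $\beta$ restricts to it as $\beta_\lambda\otimes\gamma$, where $\beta_\lambda$ is the $n$-invariant form on $V_\lambda$. The form $\gamma$ is nondegenerate, and symmetric or alternating according to the sign $\ep_{\bL}(\lambda)\ep_{\bM}(\mu)$. Since $k$ is odd, it is symmetric.
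\end{proof}

Let $\delta(F)$ be the sum of the degrees of the irreducible characters of $\bG^F$ with indicator $-1$.

\begin{lemma} \label{Cong}
Suppose that, for $F$ and all its odd powers, a character $\chi\leftrightarrow(s,\psi)$ of the group of fixed points is real-valued exactly when $\psi$ is. Then $\delta(F^m)\equiv\delta(F)\pmod m$ for all but finitely many primes $m\equiv1\pmod{2|W|}$.
\end{lemma}
\begin{proof}
By \eqref{FS}, $2\delta(F)=\Sigma(F)-I(F)$, where $\Sigma(F)$ is the sum of the degrees of the real-valued irreducible characters and $I(F)$ counts the solutions of $g^2=1$. The map $F$ acts on $\bG^{F^m}$ with orbits of length $1$ or $m$. Hence $I(F^m)\equiv I(F)\pmod m$.

By the hypothesis and (J1), $\Sigma(F^m)$ is the sum, over the semisimple classes $(s)$ of $\bG^{*F^m}$, of
\[
[\bG^{*F^m}:\bH^{F^m}]_{p'}\sum_{\psi=\bar\psi}\psi(1),\qquad \bH=C_{\bG^*}(s),
\]
where $\psi$ runs over unipotent characters of $\bH^{F^m}$. This term is constant on $F$-orbits of classes. So modulo $m$ only the $F$-stable classes count. As centralizers are connected, these correspond bijectively to the semisimple classes of $\bG^{*F}$.

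Let $s\in\bG^{*F}$. If $F$ acts as $q\phi$ on the character group of a maximal torus of $\bH$, then $F^m$ acts as $q^m\phi$. So the terms for $F$ and $F^m$ are $P(q)$ and $P(q^m)$, for one polynomial $P$ independent of $m$. Discard the primes which divide a denominator in one of these finitely many polynomials. Since $q^m\equiv q\pmod m$, we get $\Sigma(F^m)\equiv\Sigma(F)\pmod m$. For the Ree groups, $P$ has coefficients in $\Q(\sqrt2)$, and $q^m\equiv q$ holds in $\mathbb{Z}[\sqrt2]$ because $m\equiv1\pmod8$ makes $2$ a square modulo $m$.
\end{proof}

\section{Indicators and the Jordan decomposition} \label{MainSec}

In this section $F$ is a Frobenius map. We first decide when the indicator vanishes.

\begin{lemma} \label{Real}
Let $\bM$ be a split Levi subgroup, and let $\mu\in\Irr(\bM^F)$ with $\mu\leftrightarrow(s,\psi)$. Then $\ep_{\bM}(\mu)\neq0$ if and only if $\psi$ is real-valued.
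\end{lemma}
\begin{proof}
Let $\bT^*$ be a maximally split torus of $\bH=C_{\bM^*}(s)$, and let $\bT\leq\bM$ be dual to it. Choose $n\in\bG^F$ and $n^*\in\bG^{*F}$ inverting these tori. They induce dual automorphisms of $\bM$ and $\bM^*$, since both act as $-1$ on the root datum. As $n^*$ inverts $s$, (J2) gives ${}^n\bar\mu\leftrightarrow(s,{}^{n^*}\bar\psi)$.

Up to conjugation by an element of $\bH^F$, the element $n^*$ acts on the Dynkin diagram of $\bH$ as $-w_0$, where $w_0$ is the longest element of the Weyl group of $\bH$. This map preserves each component and is trivial on those of type $D_{2k}$. By (U1), ${}^{n^*}\bar\psi=\bar\psi$. So ${}^n\bar\mu=\mu$ if and only if $\bar\psi=\psi$.
\end{proof}

We can now prove the main result.

\begin{theorem} \label{Main}
Let $\bG^F$ be $F_4(q)$, $E_7(q)_{\ad}$, or $E_8(q)$, for any prime power $q$, and let $\chi\in\Irr(\bG^F)$ with $\chi\leftrightarrow(s,\psi)$. Then $\ep(\chi)=1$ if $\psi$ is real-valued, and $\ep(\chi)=0$ otherwise.
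\end{theorem}
\begin{proof}
By Lemma \ref{Real}, we need only show that $\delta(F)=0$. Suppose this is known for large $q$. Then, by Lemma \ref{Cong} and Dirichlet's theorem, $\delta(F)$ is divisible by infinitely many primes for any $q$, and so is zero. We may thus assume that $q$ is large.

Suppose that some split Levi subgroup $\bM$ has a character $\mu\in\Irr(\bM^F)$ with $\ep_{\bM}(\mu)=-1$, and take $\bM$ minimal. Changing notation, let $\mu\leftrightarrow(s,\psi)$ and $\bH=C_{\bM^*}(s)$. By Lemma \ref{Real}, $\psi$ is real-valued. Let $W'$ be the Weyl group of its Harish-Chandra series.

If $W'=1$, then $\psi$ is cuspidal. By (U3) and (J1), $\mu$ has multiplicity $\pm1$ in some $R_{\bT}^{\bM}(\theta)$. This contradicts Lemma \ref{Tori}.

Suppose $W'\neq1$ has no factor $E_8$. By (U4), there are a proper split Levi subgroup $\bK$ of $\bH$ and a unipotent character $\nu$ of $\bK^F$ with $\langle\psi,R_{\bK}^{\bH}(\nu)\rangle=1$. By (U2), $\nu$ is real-valued. Write $\bK=C_{\bH}(\bS)$ for a split torus $\bS$. Then $\bL^*=C_{\bM^*}(\bS)$ is a proper split Levi subgroup of $\bM^*$ with $C_{\bL^*}(s)=\bK$. Let $\bL<\bM$ be its dual, and let $\lambda\in\Irr(\bL^F)$ correspond to $(s,\nu)$. Then $\langle\mu,R_{\bL}^{\bM}(\lambda)\rangle=1$ by (J3), and $\ep_{\bL}(\lambda)\neq0$ by Lemma \ref{Real}. Lemma \ref{Levi} gives $\ep_{\bL}(\lambda)=-1$, against the minimality of $\bM$.

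In the remaining case, $\bM=\bG$ has type $E_8$, $s=1$, and $\mu$ is a constituent of $1_B^{\bG^F}$ for a Borel subgroup $B$ of $\bG^F$. These constituents $\chi_E$ are indexed by $E\in\Irr(W)$ and have multiplicity $E(1)$. Counting self-inverse Bruhat cells gives
\[
\sum_E\ep(\chi_E)E(1)=\#\{w\in W\mid w^2=1\}=\sum_EE(1),
\]
since all representations of $W$ are real. So every $\ep(\chi_E)$ is $1$, a final contradiction.
\end{proof}

\section{The groups $F_4(q)$ and ${}^2F_4(q^2)$} \label{F4Sec}

\begin{theorem}
The non-real irreducible characters of $F_4(q)$ are $F_4[i]$, $F_4[-i]$, $F_4[\theta]$, and $F_4[\theta^2]$. All the others have indicator $1$.
\end{theorem}
\begin{proof}
If $s\neq1$, every simple factor of $C_{\bG^*}(s)$ is classical. Now apply (U2) and Theorem \ref{Main}.
\end{proof}

For the Ree groups we take the indicators of the unipotent characters from \cite[Table 1, Theorem 1.6, and Proposition 5.6]{Ge03}; see also \cite{GM13}. Ten of these characters are not real-valued: the four in the Harish-Chandra series of the two non-real cuspidal characters of ${}^2B_2(q^2)$, four cuspidal ones with field $\Q(i)$, and two cuspidal ones with field $\Q(\sqrt{-3})$. The cuspidal character $\chi_{21}$ has indicator $-1$, and the rest have indicator $1$.

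By \cite{Sh75}, the centralizer of a semisimple element $s\neq1$ is a torus or has semisimple type $A_1$, ${}^2A_2$, or ${}^2B_2$. In the last case it is a Levi subgroup, with center of order $q^2-1$ for $\frac12(q^2-2)$ classes and of order $q^2\pm\sqrt2q+1$ for $\frac14(q^2\pm\sqrt2q)$ classes.

\begin{theorem} \label{Ree}
The character $\chi_{21}$ is the only irreducible character of ${}^2F_4(q^2)$ with indicator $-1$. There are $2q^2+8$ non-real irreducible characters. They are the ten unipotent characters above and, for each of the $q^2-1$ classes $(s)$ with centralizer of type ${}^2B_2$, the two characters $\chi\leftrightarrow(s,\psi)$ with $\psi$ cuspidal.
\end{theorem}
\begin{proof}
Let $\chi\leftrightarrow(s,\psi)$ with $s\neq1$, and put $\bH=C_{\bG^*}(s)$.

Suppose first that $\psi$ is not a cuspidal character of type ${}^2B_2$. Then $\psi$ is the trivial character, the Steinberg character, or the cuspidal character of ${}^2A_2$. Each of these is a real-valued linear combination of the $R_{\bT^*}^{\bH}(1)$, and has multiplicity $\pm1$ in one of them. Every $R_{\bT}^{\bG}(\theta)$ is real-valued, because $\bT$ is inverted in $\bG^F$. So $\bar\chi$ and $\chi$ have the same multiplicities, and (J1) gives $\bar\chi=\chi$. For large $q$, Lemma \ref{Tori} then gives $\ep(\chi)=1$.

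In the other case, let $\bK\leq\bG$ be a Levi subgroup dual to $\bH$. Then $\chi=\pm R_{\bK}^{\bG}(\hat s\psi)$, where $\hat s$ is the linear character attached to $s$. The map $\pm R_{\bK}^{\bG}$ is a bijection from $\cE(\bK^F,s)$ to $\cE(\bG^F,s)$ and does not depend on a parabolic subgroup \cite[Section 3.3]{GM20}. Let $n\in\bG^F$ invert an $F$-stable maximal torus of $\bK$. It inverts $\hat s$, and it acts on the factor of type $B_2$ as an inner automorphism. Hence $\bar\chi={}^n\bar\chi=\pm R_{\bK}^{\bG}(\hat s\bar\psi)\neq\chi$.

This gives the non-real characters for all $q$, and so verifies the hypothesis of Lemma \ref{Cong}. It also gives $\delta(F)=\chi_{21}(1)$ for large $q$. As $\chi_{21}(1)$ is a polynomial in $q^2$, Lemma \ref{Cong} extends this equality to all $q$. Since $\ep(\chi_{21})=-1$, no other character has indicator $-1$.
\end{proof}

The statement of \cite[Theorem 4.2]{TV} names eight non-real unipotent characters and four further families, where Theorem \ref{Ree} has ten and six. The two additional unipotent characters are those with field $\Q(\sqrt{-3})$. The degree sum in \cite[Table A.2]{TV} agrees with the longer list.

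\section{The groups $E_7(q)_{\ad}$ and $E_8(q)$} \label{E78Sec}

By (U2) and Theorem \ref{Main}, the series $\cE(\bG^F,s)$ contains a non-real character exactly when the root system of $C_{\bG^*}(s)$ contains a subsystem $E_6$. Let $\bL^*$ be a split Levi subgroup of type $E_6$, and let $\bS$ be its center. All subsystems $E_6$ of $E_7$ are conjugate, and likewise for $E_8$. It follows that the classes we want are the $F$-stable classes meeting $\bS$, and that two elements of $\bS$ are conjugate in $\bG^*$ exactly when they are conjugate under $W_{\bS}=N_{\bG^*}(\bL^*)/\bL^*$. So we must count the $F$-stable $W_{\bS}$-orbits on $\bS$. The degrees of the resulting characters are given by (J1).

Put $a=1$ if $q$ is odd, and $a=0$ otherwise. For $\eta=\pm1$, write $E_6^\eta$ for $E_6$ or ${}^2E_6$ respectively, and similarly for $A_2^\eta$.

\begin{theorem}
The group $E_7(q)_{\ad}$ has $2q+4$ non-real irreducible characters if $q$ is even, and $2q+8$ if $q$ is odd. They are:
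\begin{itemize}
\item the unipotent characters $E_7[\pm\xi]$ and the four in the Harish-Chandra series of $E_6[\theta]$ and $E_6[\theta^2]$;
\item for odd $q$, the products of these six with the linear character of order $2$;
\item for $\eta=\pm1$, the two characters corresponding to $(s,E_6^\eta[\theta])$ and $(s,E_6^\eta[\theta^2])$, for each of the $\frac12(q-\eta-1-a)$ classes $(s)$ with centralizer $E_6^\eta(q).(q-\eta)$.
\end{itemize}
All the other irreducible characters have indicator $1$.
\end{theorem}
\begin{proof}
Here $\bG^*$ is simply connected, and $\bS\cong\overline{\F}_p^\times$. The roots outside $E_6$ restrict to $\bS$ as $t\mapsto t^{\pm2}$. The group $W_{\bS}$ is generated by $-1\in W$, which inverts $\bS$ and induces an outer automorphism of $E_6$. The $1+a$ elements with $t^2=1$ are central, and give the first two items. Every other $t$ has centralizer $\bL^*$. Its class is $F$-stable when $t^q=t^\eta$ for some $\eta=\pm1$, and the rational centralizer is then $E_6^\eta(q).(q-\eta)$. There are $\frac12(q-\eta-1-a)$ such pairs $\{t,t^{-1}\}$. The total is $6(1+a)+2(q-1-a)=2q+4+4a$.
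\end{proof}

Put $b_\eta=1$ if $q\equiv\eta\pmod3$, and $b_\eta=0$ otherwise. Let $b=b_1+b_{-1}$.

\begin{theorem} \label{E8}
The group $E_8(q)$ has $2q^2+6q+20$ non-real irreducible characters if $p=2$, it has $2q^2+6q+22$ if $p=3$, and it has $2q^2+6q+24$ otherwise. They are the characters $\chi\leftrightarrow(s,\psi)$ with $s$ as in Table \ref{Tab}, where $\psi$ is one of the non-real characters given by (U2) on the exceptional factor and is arbitrary on the other factors. All the other irreducible characters have indicator $1$.
\end{theorem}
\begin{proof}
Now $\bS$ is a torus of dimension $2$. The nonzero restrictions of the roots to $\bS$ form a root system $G_2$ which spans $X(\bS)$. Each long root comes from one root of $E_8$, and each short root from $27$. We have $W_{\bS}=W(G_2)=W(A_2)\times\{\pm1\}$, where $W(A_2)$ centralizes $E_6$ and $-1$ induces an outer automorphism of it. Thus $\bS$ may be identified with a split maximal torus of $G_2$, and our classes correspond to the $q^2$ semisimple classes of $G_2(q)$.

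The $G_2$-roots vanishing on $s$ determine its centralizer in $E_8$, as in the first two columns of the table. A class with $F(s)=w(s)$ has a twisted factor ${}^2E_6$ in place of $E_6$ when $w\notin W(A_2)$. The numbers of classes come from counting the solutions of $F(s)=w(s)$ in $\bS$ with the prescribed vanishing roots; they are the usual class numbers of $G_2(q)$ \cite{Ch68, En69}.

By (U2), the numbers of non-real unipotent characters of $E_6^\eta$, $E_7$, and $E_8$ are $2$, $2+2\cdot2=6$, and $10+2\cdot2+2\cdot6=26$. The groups $A_1$ and $A_2^\eta$ have $2$ and $3$ unipotent characters. This gives the last column. Counting two characters for each of the $q^2$ classes, and adding the excess from the first five rows, we obtain
\[
2q^2+24+10a+4b+4(q-1-a)+2(q-1-a-b)=2q^2+6q+18+4a+2b.\qedhere
\]
\end{proof}

\section{Remarks on remaining cases} \label{RemSec}

Lemma \ref{Tori} alone would not prove Theorem \ref{Main}. By \cite[Lemma 2.17]{Lu02}, there is a unipotent character in type $B_4$ or $C_4$ with even multiplicity in every Deligne--Lusztig character, and $B_4$ is a centralizer in $F_4(q)$ for odd $q$. Lemma \ref{Levi} is what reaches such characters.

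We have not treated the groups left open in \cite[Section 7]{TV}. In the simply connected group of type $E_7$ with $q$ odd, the elements inverting a maximal torus have order $4$, and centralizers in the dual group can be disconnected. In type $E_6$ the Weyl group does not contain $-1$, so our argument does not apply to the ordinary indicator.

\appendix
\section{Table}
\setcounter{table}{0}
\renewcommand{\thetable}{A.\arabic{table}}

In Table \ref{Tab}, a row containing $\eta$ stands for two rows, with $\eta=\pm1$. The symbol $\tilde A_1$ denotes a pair of short roots, and a polynomial factor denotes a torus of that order. The last column is the number of non-real characters in each Lusztig series of the given type.

\begin{table}[h!]
\centering
\caption{Lusztig series of $E_8(q)$ containing non-real characters} \label{Tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|c|c|c|c|}\hline
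In $G_2$ & $C_{\bG^*}(s)^F$ & Number of classes & Non-real\\ \hline
$G_2$ & $E_8(q)$ & $1$ & $26$\\
$A_1\tilde A_1$ & $E_7(q).A_1(q)$ & $a$ & $12$\\
$A_2$ & $E_6^\eta(q).A_2^\eta(q)$ & $b_\eta$ & $6$\\
$\tilde A_1$ & $E_7(q).(q-\eta)$ & $\frac12(q-\eta-1-a)$ & $6$\\
$A_1$ & $E_6^\eta(q).A_1(q).(q-\eta)$ & $\frac12(q-\eta-1-a-2b_\eta)$ & $4$\\
$\emptyset$ & $E_6^\eta(q).(q-\eta)^2$ & $\frac1{12}\big((q-\eta-1)(q-\eta-5)+3a+4b_\eta\big)$ & $2$\\
$\emptyset$ & $E_6^\eta(q).(q^2-1)$ & $\frac14(q^2-2q+a)$ & $2$\\
$\emptyset$ & $E_6^\eta(q).(q^2+\eta q+1)$ & $\frac16(q^2+\eta q-2b_\eta)$ & $2$\\ \hline
\end{tabular}
\end{table}

\end{document}
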